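\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[The index conjecture and change of characteristic]{The Index Conjecture of Esnault, Levine and Wittenberg and Change of Characteristic}
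\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G20, 14C25, 13D02}
\keywords{Index of a variety, Euler characteristic, Henselian field, matrix factorization}

\begin{abstract}
Let $K$ be the fraction field of an excellent Henselian discrete valuation ring with algebraically closed residue field of characteristic $p$. Esnault, Levine and Wittenberg conjectured that the index of a proper $K$-variety divides the Euler characteristic of each coherent sheaf on it. We prove that the truth of this conjecture depends only on the residue field, so that its mixed characteristic and equal characteristic forms are equivalent. We also reduce the conjecture for all proper schemes to the case of line bundles on smooth complete intersections in projective bundles over $\PP^n$. No resolution of singularities is assumed. The conjecture itself remains open.
\end{abstract}

\maketitle

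\section{Introduction}

Let $K$ be the fraction field of an excellent Henselian discrete valuation ring whose residue field $k$ is algebraically closed of characteristic $p>0$, and let $X$ be a proper $K$-scheme. The \emph{index} of $X$ is
$$
\ind(X)=\gcd\{\,[\kappa(x):K] \mid x \text{ is a closed point of } X\,\}.
$$
A conjecture of Esnault, Levine and Wittenberg \cite{ELW}, stated in this generality in \cite[Conjecture 38]{Ko}, asserts that
\begin{equation}\label{conj}
\ind(X) \text{ divides } \chi(X,E) \quad\text{for every coherent sheaf $E$ on $X$.}
\end{equation}
For each $k$ the conjecture covers an equal characteristic field $k((t))$, the fraction field of the Witt vectors $W(k)$, and all the ramified extensions of the latter.

It is proved in \cite{ELW} that the prime-to-$p$ part of $\ind(X)$ always divides $\chi(X,E)$ (see also \cite[Theorem 39]{Ko}), and that \eqref{conj} holds for smooth $X$ when $p>\dim(X)+1$. The remaining $p$-part would follow from the existence of regular models. The theorem of Cossart and Piltant \cite{CP} provides these when $\dim(X)\le 2$.

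It is natural to try to move the problem from one field $K$ to another, but the usual transfer principles do not apply. The Ax--Kochen theorem \cite{AK} requires $p$ to be large compared to $X$. The method of close fields of Krasner and Deligne \cite{De} requires $K$ to be highly ramified compared to $X$, and a wildly ramified base change can destroy the $p$-part of the index. Kartas \cite{Ka} has an existential transfer principle for tamely ramified fields, but it assumes a form of resolution of singularities. Gambardella and Kartas \cite{GK} recently obtained unconditional transfer results for divisibility statements like \eqref{conj} from the model theory of tame fields. The value groups of those fields are $p$-divisible, so they are never discrete.

In this article we prove an unconditional transfer theorem for \eqref{conj}; the precise statement is Theorem \ref{main}. It implies that, for two fields $K$ and $K'$ as above with the same residue field, the conjecture holds over $K$ if and only if it holds over $K'$ (Corollary \ref{equiv}). The characteristics of $K$ and $K'$, their ramification and the prime $p$ are arbitrary. It also implies that the conjecture for smooth varieties is equivalent to the conjecture for all proper schemes, even when $\ch(K)=p$. For a fixed $p$, the whole conjecture thus reduces to smooth complete intersections in toric varieties over the tame extensions of one field, whose characteristic we may choose (Corollary \ref{one}).

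These results fall short of proving or disproving \eqref{conj}. The transfer also increases the dimension of $X$, so it compares the conjecture as a whole and not one dimension at a time.

The proof has two parts. We first show that if $p$ divides $\ind(X)$, then this fact can be read off from an arbitrarily short truncation of a suitable model of $X$. Here we use the work of Gabber and Ramero \cite{GR} on differentials of valuation rings. A short truncation is defined equally well over $K'$, but it need not lift to a flat scheme. We therefore replace it by a matrix factorization, using the higher homotopies of Shamash \cite{Sh} and Eisenbud \cite{Ei}, and lift only the entries of the matrix. The device of lifting a matrix freely and taking its determinant as the new equation was used by Celikbas and Walker \cite[Example 4.6]{CW} for Hochster's theta pairing.

\section{Main Theorem}

By an \emph{admissible field} we mean the fraction field $K$ of an excellent Henselian discrete valuation ring $\cO_K$ with algebraically closed residue field $k$ of characteristic $p>0$. We fix a uniformizer $\pi$ and compatible powers $\pi^\gamma$, $\gamma\in\QQ$, in an algebraic closure, and we normalize the valuation by $v(\pi)=1$. The letter $e$ always denotes a positive integer prime to $p$. Put
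$$
K_e=K(\pi^{1/e}),\qquad K^t=\bigcup_e K_e .
$$
Let $\Lambda$ be the valuation ring of $K^t$ and $\fm$ its maximal ideal. The ring $\Lambda$ is Henselian with value group $\ZZ_{(p)}$, and exponents of $\pi$ lie in $\ZZ_{(p)}$ unless we say otherwise. Since $\cO_{K_e}=\cO_K[y]/(y^e-\pi)$, there are compatible isomorphisms
\begin{equation}\label{trunc}
\cO_{K_e}/\pi\cong k[t^{1/e}]/(t),\qquad \pi^{1/e}\mapsto t^{1/e}.
\end{equation}
For a second admissible field $K'$ we use the same notation with primes.

\begin{defn}
A \emph{tame point} of a $K_e$-scheme $X$ is an element of $X(K^t)$.
\end{defn}

Every extension of $K$ of degree prime to $p$ is isomorphic to some $K_e$. Hence a proper $K$-scheme has no tame point exactly when $p$ divides its index. Regarding a $K_e$-scheme as a $K$-scheme does not affect the existence of tame points, and it multiplies Euler characteristics by $e$.

\begin{rmk}\label{sep}
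Suppose $\ch(K)=p$. By excellence the completion $k((\pi))$ is separable over $K$, so $\{\pi\}$ is a $p$-basis of $K$, of each $K_e$, and of $K^t$. Consequently an extension of one of these fields is separable as soon as $\pi$ is not a $p$-th power in it.
\end{rmk}

\begin{defn}\label{matrix}
A \emph{matrix of forms} on $\PP^n$ over $K_e$ is a map
$$
A:\bigoplus_{i=1}^m\cO(-a_i)\longrightarrow\bigoplus_{j=1}^m\cO(-b_j)
$$
of sheaves on $\PP^n_{K_e}$. It is \emph{anisotropic} if $\det(A)$ has no zero in $\PP^n(K^t)$. We set
$$
\chi(A)=\sum_j\chi(\PP^n,\cO(-b_j))-\sum_i\chi(\PP^n,\cO(-a_i)).
$$
\end{defn}

An anisotropic $A$ is injective, so $\chi(A)=\chi(\coker A)$, and $\coker A$ is a sheaf on the scheme $\{\det A=0\}$, which has no tame point. If $q>n$ is a power of $p$, then Vandermonde's identity gives
\begin{equation}\label{twist}
\chi(\cO(s+q))-\chi(\cO(s))=\sum_{j=1}^n\binom qj\binom{n+s}{n-j}\equiv 0\pmod p .
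\end{equation}
So $\chi(A)$ modulo $p$ depends only on the $a_i$ and $b_j$ modulo $q$.

\begin{eg}\label{norm}
Let $q$ be a power of $p$ and let $y_0,\dots,y_{q-1}\in K^t$. The non-zero terms of $\sum_i\pi^{i/e}y_i^q$ have valuations that are distinct modulo $q\ZZ_{(p)}$. Therefore
$$
v\Big(\sum_i\pi^{i/e}y_i^q\Big)=\min_i v(\pi^{i/e}y_i^q).
$$
In particular, for $q>n$ the form $\sum_{i=0}^n\pi^{i/e}x_i^q$ is an anisotropic $1\times1$ matrix on $\PP^n$.
\end{eg}

We can now state the transfer theorem.

\begin{thm}\label{main}
Let $K$ and $K'$ be admissible fields with residue fields $k$ and $k'$ of the same characteristic $p$. Assume that $k$ embeds in $k'$, or that $k'$ has infinite transcendence degree over $\FF_p$. Suppose some proper $K$-scheme without tame points carries a coherent sheaf whose Euler characteristic is prime to $p$. Then for some $e$ and some $n\ge2$ there is an anisotropic matrix of forms $A$ on $\PP^n$ over $K'_e$ with $\chi(A)$ prime to $p$.
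\end{thm}

The proof needs three lemmas and a proposition. The first lemma is a version of Greenberg's theorem \cite{Gr} for the ring $\Lambda$. We prove it by the ultraproduct method of \cite{BDLD}.

\begin{lem}\label{greenberg}
A finite system of polynomial equations over $\Lambda$ that has a solution in $\Lambda/\pi^c$ for every $c>0$ has a solution in $\Lambda$.
\end{lem}

\begin{proof}
The equations $f_1,\dots,f_r$, in $n$ variables, have coefficients in some $K_e$. Let $R$ be a non-principal ultrapower of $\Lambda$ indexed by $\NN$. It is a Henselian valuation ring, and $\fp=\bigcap_c\pi^cR$ is a prime ideal. By hypothesis there is $\xi\in R^n$ with $f_j(\xi)\in\fp$ for all $j$. The valuation ring $R_\fp$ is Henselian, has maximal ideal $\fp$, and contains $K_e$. Let $L$ be its residue field.

The element $\pi$ is not a $p$-th power in $L$. Otherwise $y^p-\pi\in\fp$ for some $y\in R$, so $y^pR=\pi R$, whereas no element of $\Lambda$ has valuation $1/p$. Thus $L/K_e$ is separable by Remark \ref{sep}.

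Let $Z\subseteq\mathbb A^n_{K_e}$ be the integral closed subscheme whose generic point is the image of $\xi \bmod \fp$. The $f_j$ vanish on $Z$, and $Z$ is smooth at its generic point. By Hensel's lemma, $\xi\bmod\fp$ lifts to a point of $Z(R_\fp)$. The coordinates of the lift are congruent to those of $\xi$ modulo $\fp$, so they lie in $R$. The system therefore has a solution in $R$, and by \L o\'s's theorem it has one in $\Lambda$.
\end{proof}

We use the following results of Gabber and Ramero \cite[\S\S 6.5--6.6]{GR}. Let $W\subseteq V$ be an extension of valuation rings.
\begin{enumerate}
\item[(GR1)] The module $H_1(\mathbb L_{V/W})$ is torsion-free. In particular it vanishes if the extension of fraction fields is separable.
\item[(GR2)] The module $\Omega_{V/W}$ is torsion-free if $W$ is a perfect field, or if the fraction field of $W$ is algebraically closed.
\item[(GR3)] Suppose $W$ has mixed characteristic and rank one, is not discrete, and Frobenius is surjective on $W/p$. If the fraction field of $V$ is an algebraic closure of that of $W$, then $\Omega_{V/W}=0$.
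\end{enumerate}

\begin{lem}\label{omega}
Let $V\supseteq\Lambda$ be a valuation ring with value group $\Gamma$, and assume $v(\pi)\notin p\Gamma$. Then $H_1(\mathbb L_{V/\Lambda})=0$, and $\fm$ annihilates $\Tor_1^V(\Omega_{V/\Lambda},N)$ for every $V$-module $N$.
\end{lem}

\begin{proof}
Let $F$ be the fraction field of $V$. The element $\pi$ is not a unit of $V$ and is not a $p$-th power in $F$, so the first assertion follows from (GR1) and Remark \ref{sep}. Torsion-free $V$-modules are flat. For the second assertion it is therefore enough to show that $\fm$ annihilates the torsion submodule of $\Omega_{V/\Lambda}$.

Let $\Lambda_\infty$ be the valuation ring of $K_\infty=K(\pi^\gamma:\gamma\in\QQ)$. For a power $q$ of $p$, the element $v(\pi)/q$ has order $q$ modulo $\Gamma$. Hence $F_\infty=F\otimes_{K^t}K_\infty$ is a field, and $v$ extends uniquely to it by
$$
v\Big(\sum_{i=0}^{q-1} f_i\pi^{i/q}\Big)=\min_i v(f_i\pi^{i/q}),\qquad f_i\in F.
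$$
Let $V_\infty$ be its valuation ring. By flatness, $B=V\otimes_\Lambda\Lambda_\infty$ is a subring of $V_\infty$.

We claim that $aV_\infty\subseteq B$ for every non-zero $a\in\fm$. It suffices to consider an element $f\pi^{i/q}$ of $V_\infty$ with $f\in F$. Choose $\gamma\in\ZZ_{(p)}$ with $i/q-v(a)\le\gamma\le i/q$. Then $af\pi^\gamma\in V$ and $\pi^{i/q-\gamma}\in\Lambda_\infty$, which proves the claim.

Next, $\Omega_{V_\infty/\Lambda_\infty}$ is torsion-free. If $\ch(K)=p$, then $\Lambda_\infty$ is perfect, so this module equals $\Omega_{V_\infty/\FF_p}$ and (GR2) applies. If $\ch(K)=0$, extend $V_\infty$ to a valuation ring $\overline V$ of an algebraic closure of $F_\infty$, and let $\overline\Lambda$ be its intersection with the algebraic closure of $K$. By faithful flatness, (GR1) and (GR3), in this order,
$$
\Omega_{V_\infty/\Lambda_\infty}\subseteq \Omega_{V_\infty/\Lambda_\infty}\otimes_{V_\infty}\overline V\subseteq\Omega_{\overline V/\Lambda_\infty}=\Omega_{\overline V/\overline\Lambda}.
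$$
The last module is torsion-free by (GR2).

For $a\in\fm$, define a $\Lambda_\infty$-linear map
$$
\varphi_a:\Omega_{V_\infty/\Lambda_\infty}\to\Omega_{B/\Lambda_\infty},\qquad x\,dy\mapsto (a^2x)\,d(ay).
$$
The formula is bilinear in $x$ and $y$, and it respects the Leibniz relation because
$$
(a^2x)\,d(ayz)=(ax)\,d\big((ay)(az)\big)=(a^2xy)\,d(az)+(a^2xz)\,d(ay).
$$
Composing the natural map $\Omega_{B/\Lambda_\infty}\to\Omega_{V_\infty/\Lambda_\infty}$ with $\varphi_a$ gives multiplication by $a^3$.

Now let $\omega\in\Omega_{V/\Lambda}$ be a torsion element. Its image in $\Omega_{V_\infty/\Lambda_\infty}$ is zero, so $a^3\omega$ vanishes in $\Omega_{B/\Lambda_\infty}=\Omega_{V/\Lambda}\otimes_\Lambda\Lambda_\infty$. By faithful flatness, $a^3\omega=0$. The elements $a^3$ generate $\fm$.
\end{proof}

\begin{lem}\label{newton}
Let $V\supseteq\Lambda$ be a valuation ring. Suppose that for some $c>0$ the following holds:
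\begin{enumerate}
\item[$(P_c)$] every finite system of polynomial equations over $\Lambda$ that has a solution in $V$ has a solution in $\Lambda/\pi^c$.
\end{enumerate}
Then every such system has a solution in $\Lambda$.
\end{lem}

\begin{proof}
We first check that $v(\pi)\notin p\Gamma$, where $\Gamma$ is the value group of $V$. If not, choose $e$ with $1/e<c$. Then $v(\pi^{1/e})\in p\Gamma$, so the system $uy^p=\pi^{1/e}$, $uu'=1$ has a solution in $V$. A solution in $\Lambda/\pi^c$ would give an element of $\Lambda$ of valuation $1/(pe)$, which is impossible. Thus Lemma \ref{omega} applies to $V$.

Choose $a=\pi^\epsilon$ with $0<\epsilon\le c/4$. We will show that $(P_c)$ implies $(P_{2c-2\epsilon})$. Since $2c-2\epsilon\geq 3c/2$, iteration and Lemma \ref{greenberg} then finish the proof.

Write $V=P/J$, where $P$ is the polynomial ring over $\Lambda$ with one variable for each element of $V$. For each finite subset $\Sigma$ of $J$, condition $(P_c)$ gives a $\Lambda$-algebra map $P\to\Lambda$ sending $\Sigma$ into $\pi^c\Lambda$. Take an ultrafilter on the set of all $\Sigma$ containing each of the sets $\{\Sigma:\Sigma\supseteq\Sigma_0\}$. We obtain an ultrapower $R$ of $\Lambda$ and a $\Lambda$-algebra map $\psi:P\to R$ with $\psi(J)\subseteq\pi^cR$. In this way $\overline R=R/\pi^c$ becomes a $V$-algebra, and $f\mapsto\psi(f)/\pi^c$ induces an $\overline R$-linear map
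$$
o:J/J^2\otimes_V\overline R\longrightarrow\overline R .
$$
Since $H_1(\mathbb L_{V/\Lambda})=0$, the conormal sequence of $P\to V$ is exact on the left. The kernel of
$$
d:J/J^2\otimes_V\overline R\longrightarrow\Omega_{P/\Lambda}\otimes_P\overline R
$$
is therefore $\Tor_1^V(\Omega_{V/\Lambda},\overline R)$, which is annihilated by $a$. So $a\cdot o$ factors through the image of $d$.

A system with a solution in $V$ gives elements $f_1,\dots,f_r\in J$, involving variables $x_1,\dots,x_n$, say. Put $\xi_i=\psi(x_i)$. We have shown that $df_j\mapsto a\,o(f_j)$ is a well-defined linear form on the submodule of $\overline R^{\,n}$ spanned by the $df_j$.

This form extends to $\overline R^{\,n}$. Indeed, matrices over the valuation ring $R$ can be diagonalized, so in a suitable basis the submodule is $\bigoplus_i s_i\overline R$. Moreover, any element of $\overline R$ killed by the annihilator of $s_i$ is a multiple of $s_i$.

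Hence there is $h\in R^n$ with
$$
\sum_i\frac{\partial f_j}{\partial x_i}(\xi)\,h_i\equiv \frac{a f_j(\xi)}{\pi^c}\pmod{\pi^c}\qquad\text{for all } j.
$$
By Taylor's formula, $f_j(\xi-(\pi^c/a)h)\equiv0$ modulo $\pi^{2c}/a^2$. By \L o\'s's theorem the system has a solution in $\Lambda/\pi^{2c-2\epsilon}$.
\end{proof}

\begin{prop}\label{thin}
Let $X$ be a projective $K$-scheme without tame points such that $X\otimes_KK^t$ is integral, and let $c>0$. For every sufficiently divisible $e$ there is a flat projective $\cO_{K_e}$-scheme $\cY$ with the following properties:
\begin{enumerate}
\item its generic fiber is integral and has a birational morphism to $X\otimes_KK_e$;
\item $\cY(\Lambda/\pi^c)=\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cX$ be the closure of $X$ in a projective space over $\cO_K$, and let $F$ be the function field of $X\otimes_KK^t$. Let $V$ be a valuation ring of $F$ containing $\Lambda$. By properness $V$ gives a point of some affine chart of $\cX$, while that chart has no $\Lambda$-point. By Lemma \ref{newton}, condition $(P_c)$ fails for $V$. So $V$ contains a finitely generated $\Lambda$-algebra $B_V$ that has no $\Lambda$-algebra map to $\Lambda/\pi^c$.

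The space of valuation rings of $F$ containing $\Lambda$ is quasi-compact \cite[Theorem 10.5]{Mat}, and those containing a given $B_V$ form an open subset. Thus there are finitely many of these algebras, $B_1,\dots,B_s$, such that each valuation ring of $F$ containing $\Lambda$ contains one of them. Let $g_1,\dots,g_m\in F^\times$ be a list consisting of generators of all the $B_i$. For $e$ sufficiently divisible, they lie in the function field of $X\otimes_KK_e$. Let $\cY$ be the closure of the graph of $(g_1,\dots,g_m)$ in
$$
(\cX\otimes_{\cO_K}\cO_{K_e})\times(\PP^1)^m .
$$
Then $\cY$ is flat and projective, and it satisfies (1).

The scheme $\cY\otimes_{\cO_{K_e}}\Lambda$ is integral with function field $F$. Let $C$ be one of its local rings, and let $V$ be a valuation ring of $F$ dominating $C$. For each $j$, either $g_j$ or $g_j^{-1}$ lies in $C$. If $g_j\in V$ and $g_j^{-1}\in C$, then $g_j^{-1}$ is a unit of $V$ and hence of $C$. So $g_j\in V$ implies $g_j\in C$, and $C$ contains some $B_i$. The ring $\Lambda/\pi^c$ is local, so a point of $\cY(\Lambda/\pi^c)$ would give a map $C\to\Lambda/\pi^c$ for some such $C$. This contradicts the choice of the $B_i$.
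\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider all proper schemes $X$ over the fields $K_e$ that have no tame point and carry a coherent sheaf with Euler characteristic prime to $p$. Choose one of least dimension. The Grothendieck group of coherent sheaves is generated by structure sheaves of integral closed subschemes. We may therefore assume that $X$ is integral and that $p\nmid\chi(X,\cO_X)$.

By minimality, sheaves with support of smaller dimension contribute nothing modulo $p$. We may thus enlarge $e$ and pass to an irreducible component, so that $X\otimes_{K_e} K^t$ is integral. For the same reason, $\chi(Y,\cO_Y)\equiv\chi(X,\cO_X)$ modulo $p$ for every proper birational morphism $Y\to X$ with $Y$ integral. By Chow's lemma we may assume that $X$ is projective. We rename the ground field $K$.

Fix $c\in\ZZ_{(p)}$ with $0<c\le1/2$. Proposition \ref{thin} gives $e\ge2$ and a closed subscheme $\cY\subseteq\PP^n_{\cO_{K_e}}$, with $n\ge2$, such that $\cY(\Lambda/\pi^c)=\emptyset$. Its generic fiber $Y$ has $p\nmid\chi(Y,\cO_Y)$.

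Let $S=\cO_{K_e}[x_0,\dots,x_n]$, and choose forms $f_0,\dots,f_{r-1}\in S$ of a common degree $d\geq1$ that define $\cY$. Let $(F_\bullet,\partial)$ be a finite graded free resolution of $S/(f_0,\dots,f_{r-1})$. It carries a system of higher homotopies for the $f_i$ \cite{Sh}, \cite[Theorem 7.1]{Ei}. These are maps
$$
s_\alpha:F_j\to F_{j+2|\alpha|-1},\qquad \alpha\in\NN^r,
$$
homogeneous of internal degree $d|\alpha|$ and with $s_0=\partial$, such that $s(\lambda)=\sum_\alpha\lambda^\alpha s_\alpha$ satisfies
\begin{equation}\label{mf}
s(\lambda)^2=\Big(\sum_i\lambda_if_i\Big)\cdot\mathrm{id}
\end{equation}
for indeterminates $\lambda_0,\dots,\lambda_{r-1}$. The construction uses only that $F_\bullet$ resolves a module annihilated by the $f_i$; they need not form a regular sequence.

We now move these data to $K'$. Under \eqref{trunc}, the reductions modulo $\pi$ of the coefficients of the $f_i$ and the $s_\alpha$ lie in $k_0[t^{1/e}]/(t)$, where $k_0\subseteq k$ is algebraically closed of finite transcendence degree over $\FF_p$. By hypothesis $k_0$ embeds in $k'$. Using \eqref{trunc} for $K'$, lift each reduced coefficient arbitrarily to $\cO_{K'_e}$. This gives forms $f_i'$ and matrices $s'_\alpha$ of the same degrees as before, acting on graded free modules $F'_j$ with the same twists as the $F_j$. Set $s'(\lambda)=\sum_\alpha\lambda^\alpha s'_\alpha$. From \eqref{mf} we get
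\begin{equation}\label{mf2}
s'(\lambda)^2=\Big(\sum_i\lambda_if'_i\Big)\cdot\mathrm{id}+\pi'u(\lambda),
\end{equation}
where the matrix $u(\lambda)$ has entries in $\cO_{K'_e}[x,\lambda]$.

Call a vector over a local ring \emph{primitive} if one of its coordinates is a unit. For $e'$ sufficiently divisible, the primitive common zeros of the $f_i$ over $k[t^{1/e'}]/(t^c)$ are the $k$-points of a $k_0$-scheme of finite type. This scheme is empty, so it has no $k'$-points either. Hence
\begin{equation}\label{small}
\min_i v(f'_i(x))<c\qquad\text{for every primitive } x\in\Lambda'^{\,n+1}.
\end{equation}

Choose a power $q$ of $p$ with $q>n$ and $q\ge r$. Put $D=qd$ and substitute
$$
\lambda_i=(\pi')^{i/e}(f'_i)^{q-1}.
$$
Then $\lambda^\alpha s'_\alpha$ has internal degree $D|\alpha|$, so $s'(\lambda)$ restricts to a map of degree zero
$$
A:\bigoplus_jF'_{2j+1}(jD)\longrightarrow\bigoplus_jF'_{2j}(jD).
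$$

We claim that $s'(\lambda)$ is invertible over $(K')^t$ at every primitive $x\in\Lambda'^{\,n+1}$. Evaluate everything at $x$, and choose $l$ with $v(\lambda_l)$ minimal. By \eqref{small}, $\lambda_l\neq0$ and
$$
(q-1)\,v(f'_l)\le v(\lambda_l)<(q-1)c+\frac{q-1}{e}.
$$
Thus $v(f'_l)<c+1/e\le1$. Put $\mu_i=\lambda_i/\lambda_l\in\Lambda'$ and $w=\sum_i\mu_if'_i$. By Example \ref{norm},
$$
v(w)=v\Big(\sum_i(\pi')^{i/e}(f'_i)^q\Big)-v(\lambda_l)\le v(f'_l)<1 .
$$
Now \eqref{mf2} gives $s'(\mu)^2=w\,(\mathrm{id}+(\pi'/w)\,u(\mu))$, which is invertible. Choose a square root $\tau$ of $\lambda_l$ in an algebraic closure, and let $T$ act on $F'_j$ by $\tau^j$. Since $s'_\alpha$ raises the index $j$ by $2|\alpha|-1$, we have
$$
s'(\lambda)=\tau\, T\,s'(\mu)\,T^{-1}.
$$
This proves the claim.

The operator $s'(\lambda)$ exchanges the odd and even parts of $F'$. It follows that $A$ is square and anisotropic. Finally, $q$ divides $D$, so \eqref{twist} gives
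$$
\chi(A)\equiv\sum_j(-1)^j\chi\big(\PP^n_{K_e},\widetilde{F_j}\big)=\chi(Y,\cO_Y)\not\equiv0\pmod p. \qedhere
$$
\end{proof}

\section{Consequences of the Main Theorem}

The entries of a matrix of forms satisfy no equations, so we may perturb them. This takes the place of resolution of singularities in the next result.

\begin{defn}
A \emph{standard variety} over $K_e$ is a smooth complete intersection of very ample divisors, of positive dimension, in a projective bundle $\PP(\bigoplus_j\cO(-b_j))$ over some $\PP^n_{K_e}$.
\end{defn}

Standard varieties are projective and geometrically connected.

\begin{cor}\label{smooth}
Under the hypotheses of Theorem \ref{main}, there are a standard variety $X'$ over some $K'_e$ and a line bundle $L$ on $X'$ such that $X'$ has no tame point and $p\nmid\chi(X',L)$.
\end{cor}

\begin{proof}
Let $A$ be the $m\times m$ matrix given by Theorem \ref{main}, scaled to have integral coefficients. Multiply it by a high power of the anisotropic form of Example \ref{norm}. By \eqref{twist} this does not change $\chi(A)$ modulo $p$, so we may assume that $a_i>b_j$ for all $i$ and $j$.

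Let $P=\PP(\bigoplus_j\cO(-b_j))$ be the bundle of rank one quotients. The $i$-th column of $A$ is a section of $\cO_P(1)\otimes\cO(a_i)$. This line bundle is very ample, and every section of it is such a column. The common zero scheme $X'$ of the $m$ columns maps to $\{\det A=0\}$.

Lemma \ref{greenberg}, applied on the standard charts of $\PP^n$, shows that $v(\det A(x))$ is bounded above on primitive vectors $x\in\Lambda'^{\,n+1}$. Hence all matrices sufficiently close to $A$ are anisotropic. They form a Zariski dense subset of the affine space of matrices with the given degrees. By Bertini's theorem we may therefore assume that $X'$ is smooth of codimension $m$ in $P$. It is then a standard variety of dimension $n-1$ without tame points.

Let $L=\cO_P(1)|_{X'}$. The Koszul resolution gives
$$
\chi(X',L)=\sum_{I\subseteq\{1,\dots,m\}}(-1)^{|I|}\chi\Big(P,\ \cO_P(1-|I|)\otimes\cO\big(-\textstyle\sum_{i\in I}a_i\big)\Big).
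$$
The terms with $2\le|I|\le m$ vanish, because the fibers of $P\to\PP^n$ are $\PP^{m-1}$. The remaining terms add up to $\chi(A)$.
\end{proof}

So far we have considered only divisibility by $p$. Higher powers of $p$ are handled by symmetric products and a coherent form of Macdonald's formula \cite{Mac}.

\begin{prop}\label{sym}
Let $K$ be an admissible field. Suppose that $p$ divides the Euler characteristic of every coherent sheaf on every proper $K$-scheme without tame points. Then \eqref{conj} holds for all proper $K$-schemes.
\end{prop}

\begin{proof}
The prime-to-$p$ part is the theorem of \cite{ELW} recalled in the introduction. So suppose that $p^a$ divides $\ind(X)$ and that $\chi(X,E)=p^bu$ with $b<a$ and $p\nmid u$. By Chow's lemma and Noetherian induction, the Grothendieck group of $X$ is generated by derived direct images from projective schemes mapping to $X$. The indices of these schemes are multiples of $\ind(X)$, so we may assume that $X$ is projective.

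Put $N=p^b$, and let $\rho:X^N\to Y=X^N/\mathfrak S_N$ be the quotient map. We first show that $Y$ has no tame point. A $K_e$-point of $Y$ is the image of a geometric point $(x_1,\dots,x_N)$ of $X^N$. Let $U$ be an affine open subset of $X\otimes_KK_e$ containing the closed points under the $x_j$, and let $x$ be one of these closed points.

The field $K_e$ has characteristic zero or a $p$-basis with one element, so $\kappa(x)=K_e(\alpha)$ for some $\alpha$. Choose $h\in\cO(U)$ with value $\alpha$ at $x$ and with a constant value $\beta\in K_e$, $\beta\ne\alpha$, at the other closed points under the $x_j$. The coefficients of $\prod_j(z-h(x_j))$ are values of functions on $U^N/\mathfrak S_N$, so they lie in $K_e$. This polynomial is therefore a power of $z-\beta$ times a power of the minimal polynomial of $\alpha$. Hence the number of $x_j$ lying over $x$ is a multiple of $[\kappa(x):K_e]$, and so of $p^a$. Summing over $x$ gives $p^a\mid N$, which is false.

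Now let $G=(\rho_*E^{\boxtimes N})^{\mathfrak S_N}$. Any finite subset of $X$ is avoided by a hyperplane, so $\cO(1)^{\boxtimes N}$ has invariant local generators. It thus descends to an ample line bundle $\cO_Y(1)$. We have
$$
H^0(Y,G(s))=\big(H^0(X,E(s))^{\otimes N}\big)^{\mathfrak S_N},
$$
and consequently
$$
\chi(Y,G(s))=\binom{\chi(X,E(s))+N-1}{N}
$$
for $s\gg0$. Both sides are polynomials in $s$, so the equality holds at $s=0$. It follows that
$$
\chi(Y,G)=(-1)^N\binom{-p^bu}{p^b}\equiv\pm u\not\equiv 0\pmod p,
$$
contrary to the hypothesis.
\end{proof}

\begin{cor}\label{equiv}
Let $K$ and $K'$ be admissible fields with isomorphic residue fields. The following are equivalent:
\begin{enumerate}
\item \eqref{conj} holds for all proper $K$-schemes;
\item \eqref{conj} holds for all proper $K'$-schemes;
\item \eqref{conj} holds for all smooth projective $K'$-schemes;
\item for every $e$, every standard variety over $K'_e$ that carries a line bundle with Euler characteristic prime to $p$ has a tame point.
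\end{enumerate}
In particular, the conjecture holds over $W(k)[1/p]$ if and only if it holds over $k((t))$.
\end{cor}

\begin{proof}
Clearly (2) implies (3). To see that (3) implies (4), regard a standard variety as a smooth $K'$-scheme. If (4) holds, then Corollary \ref{smooth} shows that $K$ satisfies the hypothesis of Proposition \ref{sym}, and (1) follows. Thus (2) implies (1), and the converse holds by symmetry.
\end{proof}

\begin{cor}\label{one}
Let $k'$ be an algebraically closed field of infinite transcendence degree over $\FF_p$, and let $K'$ be either $k'((t))$ or $W(k')[1/p]$. If $K'$ satisfies condition \textup{(4)} of Corollary \ref{equiv}, then \eqref{conj} holds for all proper schemes over every admissible field of residue characteristic $p$.
\end{cor}

\begin{proof}
For this $K'$, Corollary \ref{smooth} applies to every admissible $K$ of residue characteristic $p$. Conclude by Proposition \ref{sym}.
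\end{proof}

\section{Applications to Matrices of Forms}

Taking $K'=K$ in Theorem \ref{main} turns the conjecture into a congruence for the degrees of the entries of a matrix, with no reference to sheaves or cohomology.

\begin{cor}\label{congruence}
Let $K$ be an admissible field. Then \eqref{conj} holds for all proper $K$-schemes if and only if every anisotropic matrix of forms on any $\PP^n$ over any $K_e$ satisfies
\begin{equation}\label{degrees}
\sum_jz^{b_j}-\sum_iz^{a_i}\in\big(p,(1-z)^{n+1}\big)\subseteq\ZZ[z,z^{-1}],
\end{equation}
in the notation of Definition \ref{matrix}.
\end{cor}

\begin{proof}
Identify $K_0(\PP^n)$ with $\ZZ[z,z^{-1}]/(1-z)^{n+1}$, where $z=[\cO(-1)]$. The left side of \eqref{degrees} is then the class of $\coker A$. The pairing $(\alpha,\beta)\mapsto\chi(\alpha\beta)$ on this group is unimodular. So \eqref{degrees} says that $p$ divides $\chi((\coker A)(s))$ for all $s$. This follows from \eqref{conj} applied to the scheme $\{\det A=0\}$.

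Conversely, \eqref{degrees} implies that $p\mid\chi(A)$. If it always holds, then Theorem \ref{main} with $K'=K$ shows that the hypothesis of Proposition \ref{sym} is satisfied.
\end{proof}

\begin{eg}
Let $A$ be a single form of degree $p^am$, with $p\nmid m$. Modulo $p$, the polynomial $1-z^{p^am}$ vanishes to order exactly $p^a$ at $z=1$. So \eqref{degrees} says that a form of this degree in more than $p^a$ variables has a non-trivial zero over $K^t$. For $m=1$ this follows from Lang's theorem \cite{La} that $K$ is a $C_1$ field, and Example \ref{norm} shows that the bound is sharp. By Corollaries \ref{equiv} and \ref{congruence}, the conjecture for the residue field $k$ is equivalent to the extension of this statement from forms to square matrices of forms, over the tame extensions of any one admissible field with that residue field.
\end{eg}

\end{document}
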